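\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\bfS}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\P}{\operatorname{\mathbf P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\conv}{\mathbf{conv}}
\newcommand{\Ext}[1]{\mathsf A^\star_{p,q}(#1)}

\title[Reverse H\"older inequalities for metric projections]
{Reverse H\"older Inequalities for Metric Projections:\\[0.1em]
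\small a short proof via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Pathak recently found the order of the best constant comparing the $L^q$ and
$L^p$ norms of the metric projection onto a convex set, on the sphere and in
Gauss space. We give a short, self-contained proof of both results, for all
dimensions and exponents. The upper bound comes from applying the Poincar\'e
inequality to the convex function whose gradient is the projection. On the
sphere, one construction gives the lower bound in every regime.
\end{abstract}

\maketitle

\section{Introduction}

Write $|\cdot|$ for the Euclidean norm on $\R^n$ and $\cC_n$ for the family of
closed convex subsets of $\R^n$ containing $0$. For $C\in\cC_n$, the metric
projection $\Pi_C(x)$ is the point of $C$ nearest to $x$. We are concerned with
the moments of its length,
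\[
\|\Pi_C\|_{L^r(\mu)}=\Big(\int|\Pi_C(x)|^r\ud\mu(x)\Big)^{1/r},
\]
with the essential supremum when $r=\infty$. Here $\mu$ is either the uniform
probability measure $\sigma_{n-1}$ on the sphere $\bfS^{n-1}$ or the standard
Gaussian measure $\gamma_n$. These moments measure the error of least squares
under a convex constraint~\cite{Cha14}, and they enter an integral formula for
the Gaussian width~\cite{PatZhi26}.

\subsection{Optimal reverse H\"older inequalities}

The best constant in the comparison of two such moments is
\[
\Ext{\mu}=\sup_{C\in\cC_n,\ C\neq\{0\}}
\frac{\|\Pi_C\|_{L^q(\mu)}}{\|\Pi_C\|_{L^p(\mu)}}\geq1,
\qquad 1\leq p<q\leq\infty.
\]
The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide only universal constants.
We use $\wedge$ and $\vee$ for minimum and maximum, and we read $p/\infty$ as
$0$. For $1\leq p\leq q\leq\infty$, set
\[
\alpha(p,q)=\sqrt{\frac{p\wedge n}{n}\,\log\frac{\e n}{q\wedge n}}.
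\]
Since $x\log(\e/x)\leq1$ on $(0,1]$, we always have
\begin{equation}\label{eq:alpha}
\sqrt{(p\wedge n)/n}\leq\alpha(p,q)\leq1.
\end{equation}
In this notation, the main results of Pathak~\cite[Theorems~1.1 and~1.2]{Pat26}
read as follows.

\begin{theorem}[Optimal constant on the sphere]\label{thm:sphere}
If $n\geq1$ and $1\leq p<q\leq\infty$, then
\[
\Ext{\sigma_{n-1}}\simeq\alpha(p,q)^{-(1-p/q)}.
\]
\end{theorem}

\begin{theorem}[Optimal constant in Gauss space]\label{thm:gauss}
If $n\geq1$ and $1\leq p<q<\infty$, then
\[
\Ext{\gamma_n}\simeq\sqrt{\frac{q\vee n}{p\vee n}}\;\alpha(p,q)^{-(1-p/q)}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. It rests
on the potential
\[
\Phi(x)=\max_{z\in C}\Big\{\langle x,z\rangle-\frac{|z|^2}{2}\Big\},
\qquad\text{which satisfies}\quad\nabla\Phi=\Pi_C.
\]
Let $m=\|\Pi_C\|_{L^p(\sigma_{n-1})}$. On the sphere, $\Phi$ has mean at most
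$m$. By the Poincar\'e inequality, its fluctuations in $L^p$ are much smaller,
of order at most $m\sqrt{p/n}$. Yet for every $z\in C$, the potential dominates
the linear function $\langle\cdot,z\rangle$ up to the error $|z|\,|\Pi_C|$. On a
small cap around $z/|z|$ these facts are compatible only if $m$ is large, and
the size of the cap produces the logarithm in $\alpha(p,q)$.

\begin{remark}[Comparison with~\cite{Pat26}]
The upper bound in~\cite{Pat26} uses a dichotomy for the projection along each
meridian, followed by a case analysis in $q$, $n$ and the radius of $C$. We
replace the dichotomy by the observation above. We replace the case analysis by
proving the bound with exponent $1$ in place of $1-p/q$ and then applying
H\"older's inequality once.

The spherical lower bound in~\cite{Pat26} treats three ranges of $q$, by means
of a limit to minimal norm supporting vectors, an exact formula for the
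projection onto $b\conv(aB_2^n,e_1)$, and a ray, respectively. We use one such
convex hull for all $q$. No limit is taken, and the projection is identified
only on two caps.

Several ideas are taken from~\cite{Pat26}: bounding $m$ from below by the
length of a point of $C$, combining this with concentration, the family
$b\conv(aB_2^n,e_1)$ with an implicitly defined $a$, and the passage to Gauss
space by polar coordinates and a ray. Everything we need from that paper is
proved again here.
\end{remark}

\begin{remark}[Other related work]
The potential $\Phi$ goes back to Moreau~\cite{Mor65}, and it also appears
in~\cite{PatZhi26}. The formula for its gradient was combined with Gaussian
functional inequalities by McCoy and Tropp~\cite{McCTro14} and by Goldstein,
Nourdin and Peccati~\cite{GolNouPec17}, in their work on conic intrinsic
volumes. Sharp moment comparisons for projections onto \emph{cones} can be
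found in~\cite[Section~6]{Pat26} and in Kabluchko's recent paper~\cite{Kab26}.
None of these results is used below.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} contains the elementary facts that we use. The upper
and lower bounds occupy Sections~\ref{sec:upper} and~\ref{sec:lower}, each of
which treats the sphere first and Gauss space second.
Section~\ref{sec:remarks} recovers a further estimate from~\cite{Pat26}.

\section{Preliminaries}\label{sec:prelim}

From now on $\theta\sim\sigma_{n-1}$, $G\sim\gamma_n$, and $B_2^n$ is the unit
ball. Given $C\in\cC_n$, we abbreviate
\[
f(x)=|\Pi_C(x)|.
\]
The $L^r$ norm of a random variable is written $\|\cdot\|_r$. A function that
appears without an argument inside $\E$ or $\|\cdot\|_r$ is evaluated at
$\theta$.

\subsection{Properties of metric projections}

A point $y\in C$ equals $\Pi_C(x)$ exactly when
\begin{equation}\label{eq:var}
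\langle x-y,z-y\rangle\leq0\qquad\text{for all }z\in C,
\end{equation}
and $\Pi_C$ is $1$-Lipschitz; see, for instance,~\cite{BauCom17}. Thus $f$ is
$1$-Lipschitz, and $f(x)\leq|x|$ because $f(0)=0$.

\begin{lemma}[The potential]\label{lem:potential}
The function $\Phi$ is continuously differentiable, with $\nabla\Phi=\Pi_C$.
For all $x\in\R^n$ and $z\in C$,
\[
\Phi(x)\leq|x|f(x)
\qquad\text{and}\qquad
\langle x,z\rangle\leq\Phi(x)+|z|f(x).
\]
\end{lemma}

\begin{proof}
The maximum defining $\Phi(x)$ is attained at $y=\Pi_C(x)$, so
$\Phi(x)=\langle x,y\rangle-|y|^2/2$. This gives the first inequality. The
second follows from~\eqref{eq:var}, written as
$\langle x,z\rangle\leq\langle x,y\rangle-|y|^2+\langle y,z\rangle$. Finally,
testing the maximizer for each of $x$ and $x'$ in the problem for the other
gives
\[
\langle x'-x,\Pi_C(x)\rangle\leq\Phi(x')-\Phi(x)\leq\langle x'-x,\Pi_C(x')\rangle.
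\]
As $\Pi_C$ is continuous, $\nabla\Phi=\Pi_C$.
\end{proof}

In particular, $f>0$ on an open half-space when $C\neq\{0\}$, so the
denominators in $\Ext{\mu}$ are positive. The next fact,
which is~\cite[Lemma~2.2]{Pat26}, is needed only in Gauss space.

\begin{lemma}[Behavior along rays]\label{lem:rays}
For $x\in\R^n$ and $\lambda>0$,
\[
(\lambda\wedge1)f(x)\leq f(\lambda x)\leq(\lambda\vee1)f(x).
\]
\end{lemma}

\begin{proof}
Let $y=\Pi_C(x)$ and $y'=\Pi_C(\lambda x)$. Adding the inequalities
$\lambda\langle x-y,y'-y\rangle\leq0$ and
$\langle\lambda x-y',y-y'\rangle\leq0$, and using Cauchy--Schwarz, we get
\[
0\geq\langle\lambda y-y',y-y'\rangle\geq(\lambda|y|-|y'|)(|y|-|y'|).\qedhere
\]
\end{proof}

\subsection{Properties of spherical and Gaussian measure}

Recall that $G$ has the law of $\chi\theta$, where $\chi$ is distributed as
$|G|$ and is independent of $\theta$. We use the standard moment estimates
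\begin{equation}\label{eq:chi}
\|G_1\|_r\simeq\sqrt r,\qquad\|\chi\|_r\simeq\sqrt{r\vee n}
\qquad(1\leq r<\infty),
\end{equation}
which follow from $\E\chi^r=2^{r/2}\Gamma(\frac{n+r}{2})/\Gamma(\frac n2)$ and
Stirling's formula. For $n\geq2$, the coordinate $\theta_1$ has density
$c_n(1-u^2)^{(n-3)/2}$ on $(-1,1)$, where $c_n\simeq\sqrt n$. The following
bounds are also standard.

\begin{lemma}[Spherical caps]\label{lem:caps}
Let $t\geq0$ and $1\leq r<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:upper}
For $n\geq1$, we have $\P\{\theta_1\geq t\}\leq\e^{-nt^2/2}$ and
$\|\theta_1\|_r\lesssim\sqrt{r/n}$.
\item\label{it:lower}
For $n\geq2$ and $t\leq\frac12$, we have
$\P\{\theta_1\geq t\}\gtrsim\e^{-2nt^2}$.
\item\label{it:shift}
For $n\geq3$, $t\leq\frac12$ and $0\leq h\leq\frac14$, we have
\[
\P\{\theta_1\geq t+h\}\geq\e^{-2nh}\P\{\theta_1\geq t\}.
\]
\end{enumerate}
\end{lemma}

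\begin{proof}
For~\ref{it:upper}, note that
$\E\theta_1^{2k}=\E G_1^{2k}/\E\chi^{2k}\leq n^{-k}\E G_1^{2k}$ for integers
$k\geq1$. This gives the moment bound. By symmetry it also gives
$\E\e^{u\theta_1}\leq\e^{u^2/(2n)}$, and hence the tail bound.

The other two parts use $1-x\geq\e^{-2x}$ for $0\leq x\leq\frac34$.
For~\ref{it:lower}, integrate the density over $[t,t+\frac{1}{4\sqrt n}]$,
where it is at least $c_n\e^{-nu^2}\gtrsim\sqrt n\,\e^{-2nt^2}$.

For~\ref{it:shift}, let $\lambda=1-2h$. The map $u\mapsto1-\lambda(1-u)$ sends
$[t,1]$ into $[t+h,1]$ with derivative $\lambda$. It multiplies $1-u$ by
$\lambda$ and does not decrease $1+u$. The ratio of the two probabilities is
therefore at least $\lambda\cdot\lambda^{(n-3)/2}\geq\e^{-2nh}$.
\end{proof}

Our main tool is the classical Poincar\'e inequality in $L^r$. We include its
proof by the rotation argument of Maurey and Pisier~\cite{Pis86}. Here
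$\nabla_S$ denotes the gradient along the sphere.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $n\geq2$, $1\leq r<\infty$, and $F\colon\bfS^{n-1}\to\R$ is Lipschitz, then
\[
\|F-\E F\|_r\lesssim\sqrt{r/n}\;\big\||\nabla_SF|\big\|_r.
\]
\end{lemma}

\begin{proof}
Write an independent copy of $\theta$ as $\theta'=\theta\cos T+v\sin T$, where
$T\in[0,\pi]$ and $v$ is a unit vector orthogonal to $\theta$. Let
$\omega(t)=\theta\cos t+v\sin t$. The orthonormal pair $(\theta,v)$ is
uniformly distributed, and so is $(\omega(t),\dot\omega(t))$ for every fixed
$t$. By the theorems of Rademacher and Fubini, almost surely,
\[
|F(\theta')-F(\theta)|\leq\int_0^\pi
|\langle\nabla_SF(\omega(t)),\dot\omega(t)\rangle|\ud t.
\]
The inequalities of Jensen and Minkowski now give
\[
\|F-\E F\|_r\leq\|F(\theta')-F(\theta)\|_r
\leq\pi\,\|\langle\nabla_SF(\theta),v\rangle\|_r.
\]
Given $\theta$, the vector $v$ is uniform on the unit sphere of $\theta^\perp$.
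Apply Lemma~\ref{lem:caps}\ref{it:upper} in dimension $n-1$.
\end{proof}

\section{Proofs of upper bounds}\label{sec:upper}

\subsection{A lower bound on the $L^p$ norm}

We begin with the estimate outlined in the introduction.

\begin{proposition}\label{prop:key}
Let $n\geq2$, $1\leq p\leq n$ and $p\leq s\leq\infty$, and put
$\varepsilon=\sqrt{(s\wedge n)/n}$. If $C\in\cC_n$ and $z\in C$ satisfies
$|z|\leq\varepsilon$, then
\[
\|f\|_p\gtrsim\alpha(p,s)\,|z|.
\]
\end{proposition}

\begin{proof}
Assume $z\neq0$, and write $m=\|f\|_p$ and $\alpha=\alpha(p,s)$. On the sphere
we have $\Phi\leq f$ and $|\nabla_S\Phi|\leq f$, by Lemma~\ref{lem:potential}.
Since $p\leq s\wedge n$, Lemma~\ref{lem:poincare} gives
\[
\E\Phi\leq m
\qquad\text{and}\qquad
\|\Phi-\E\Phi\|_p\lesssim\varepsilon m.
\]
Consider the cap $D=\{\langle\theta,z\rangle\geq\alpha|z|/2\}$.
By~\eqref{eq:alpha} and Lemma~\ref{lem:caps}\ref{it:lower},
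\[
\P(D)^{1/p}\gtrsim\e^{-n\alpha^2/(2p)}=\varepsilon/\sqrt{\e}.
\]
On $D$, Lemma~\ref{lem:potential} shows that
\[
\tfrac12\alpha|z|\leq\Phi+|z|f\leq m+|\Phi-\E\Phi|+\varepsilon f.
\]
Multiply by $\1_D$, take $L^p$ norms, and divide by $\P(D)^{1/p}$. The result is
\[
\alpha|z|\lesssim m+\frac{\varepsilon m}{\P(D)^{1/p}}\lesssim m.\qedhere
\]
\end{proof}

\subsection{Upper bound on the sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} (upper bound)]
If $n=1$, the sphere has two points and $\Ext{\sigma_0}\leq2$. So let
$n\geq2$, and fix $C\in\cC_n$.

\medskip\noindent\emph{Step 1: the bound with exponent one.}
We claim that
\begin{equation}\label{eq:weak}
\|f\|_s\lesssim\frac{\|f\|_p}{\alpha(p,s)}
\qquad\text{whenever }1\leq p\leq n\text{ and }p\leq s\leq\infty.
\end{equation}
Let $\varepsilon=\sqrt{(s\wedge n)/n}$, and let $z$ be a longest vector in
$C\cap\varepsilon B_2^n$. Then
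\[
\|f\|_s\lesssim\|f\|_p+|z|.
\]
Indeed, if $|z|<\varepsilon$, then $C\subset|z|B_2^n$ by convexity, and so
$f\leq|z|$. If $|z|=\varepsilon$, use $\|f-\E f\|_s\lesssim\varepsilon$. This
follows from Lemma~\ref{lem:poincare} when $s\leq n$, and from $0\leq f\leq1$
when $s>n$. Proposition~\ref{prop:key} and the bound $\alpha(p,s)\leq1$ now
give~\eqref{eq:weak}.

\medskip\noindent\emph{Step 2: improving the exponent.}
If $p\geq n$, then~\eqref{eq:weak} gives
$\|f\|_q\leq\|f\|_\infty\lesssim\|f\|_n\leq\|f\|_p$, which suffices. Let $p<n$,
write $\alpha=\alpha(p,q)$, and take $s=q\vee\sqrt{qn}$. Then
$\alpha(p,s)\geq\alpha/\sqrt2$. Define $\kappa\in(0,1]$ by
$1/q=(1-\kappa)/p+\kappa/s$. By H\"older's inequality and~\eqref{eq:weak},
\[
\|f\|_q\leq\|f\|_p^{1-\kappa}\|f\|_s^{\kappa}\lesssim\alpha^{-\kappa}\|f\|_p.
\]
Put $x=\sqrt{p/n}$. Since $s\geq\sqrt{pn}$, we have
$\kappa=1-p/q+\kappa p/s\leq1-p/q+x$. Since $x\leq\alpha\leq1$, we conclude that
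\[
\alpha^{-\kappa}\leq x^{-x}\,\alpha^{-(1-p/q)}
\leq\e^{1/\e}\,\alpha^{-(1-p/q)}.\qedhere
\]
\end{proof}

\subsection{Upper bound in Gauss space}

Following~\cite[Section~3.3]{Pat26}, we compare the $r$th Gaussian moment with
the $r$th moment on the sphere of radius $R_r=\sqrt{r\vee n}$.

\begin{lemma}\label{lem:transfer}
For $C\in\cC_n$ and $1\leq r<\infty$, we have
$\|f(G)\|_r\simeq\|f(R_r\theta)\|_r$.
\end{lemma}

\begin{proof}
Let $\Lambda=\chi/R_r$. By Lemma~\ref{lem:rays} and independence,
\[
\|\Lambda\wedge1\|_r\,\|f(R_r\theta)\|_r\leq\|f(G)\|_r
\leq\|\Lambda\vee1\|_r\,\|f(R_r\theta)\|_r.
\]
By~\eqref{eq:chi}, $\|\Lambda\vee1\|_r\leq\|\Lambda\vee1\|_{2r}\lesssim1$. As
$\Lambda\leq(\Lambda\wedge1)^{1/2}(\Lambda\vee1)$, Cauchy--Schwarz also gives
\[
1\lesssim\|\Lambda\|_r\leq\|\Lambda\wedge1\|_r^{1/2}\,\|\Lambda\vee1\|_{2r}
\lesssim\|\Lambda\wedge1\|_r^{1/2}.\qedhere
\]
\end{proof}

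\begin{proof}[Proof of Theorem~\ref{thm:gauss} (upper bound)]
Since $\Pi_C(R\theta)=R\,\Pi_{C/R}(\theta)$, the sphere of any radius $R$ has
the same optimal constant $\Ext{\sigma_{n-1}}$. Together with
Lemma~\ref{lem:rays}, this gives
\[
\|f(R_q\theta)\|_q\leq\frac{R_q}{R_p}\,\|f(R_p\theta)\|_q
\leq\frac{R_q}{R_p}\,\Ext{\sigma_{n-1}}\,\|f(R_p\theta)\|_p.
\]
Apply Lemma~\ref{lem:transfer} at both ends, and then the spherical upper
bound.
\end{proof}

\section{Proofs of lower bounds}\label{sec:lower}

\subsection{Lower bound on the sphere}

We look for a set whose projection has length $ab$ on most of the sphere, and
length $b$ on a cap of measure roughly $a^p$. The next lemma contains all the
geometry that is needed.

\begin{lemma}\label{lem:example}
Let $n\geq2$, $0<a\leq\frac12$ and $0<b\leq1$, and let $C$ be the convex hull
of $abB_2^n$ and $be_1$. For every $x\in\bfS^{n-1}$,
\[
b\,\1\{x_1\geq a+2b\}\leq f(x)\leq ab+2\min\{b,(x_1-a)_+\}.
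\]
\end{lemma}

\begin{proof}
Since~\eqref{eq:var} is affine in $z$, it suffices to check it for $z=be_1$ and
for $|z|\leq ab$. If $x_1\geq a+2b$ and $|z|\leq ab$, then
\[
\langle x-be_1,z-be_1\rangle\leq ab(1+b)-b(x_1-b)\leq0.
\]
Hence $\Pi_C(x)=be_1$, which proves the first inequality.

If $x_1\leq a$, then $\langle x,z\rangle\leq ab$ for all $z\in C$.
Thus~\eqref{eq:var} holds with $y=abx$, and $f(x)=ab$. If $x_1>a$, write
$x=x_1e_1+\sqrt{1-x_1^2}\,v$ with a unit vector $v\perp e_1$, and let
$x'=ae_1+\sqrt{1-a^2}\,v$. Since
\[
0\leq\sqrt{1-a^2}-\sqrt{1-x_1^2}\leq\frac{x_1^2-a^2}{\sqrt{1-a^2}}
\leq\sqrt3\,(x_1-a),
\]
we have $|x-x'|\leq2(x_1-a)$. As $f$ is $1$-Lipschitz and $f(x')=ab$, it
follows that $f(x)\leq ab+2(x_1-a)$. We also have $f\leq b$, because
$C\subset bB_2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} (lower bound)]
Write $\alpha=\alpha(p,q)$. If $n\leq2$ or $p\geq n$, then $\alpha\simeq1$
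by~\eqref{eq:alpha}, and there is nothing to prove. Otherwise, set
$b=(q\wedge n)/(8n)$ and choose $a\in(0,1)$ such that
\begin{equation}\label{eq:choice}
\big\|\min\{b,(\theta_1-a)_+\}\big\|_p=ab.
\end{equation}
Such an $a$ exists by continuity, since the left side is the larger one at
$a=0$ and the smaller one at $a=1$. We claim that
\begin{equation}\label{eq:a}
\P\{\theta_1\geq a\}\geq a^p
\qquad\text{and}\qquad
a\lesssim\alpha.
\end{equation}
The first bound holds because the minimum in~\eqref{eq:choice} is at most
$b\,\1\{\theta_1\geq a\}$. For the second, we may assume $a\geq2\alpha$. The
minimum is also at most $|\theta_1|\,\1\{\theta_1\geq a\}$, so Cauchy--Schwarz
and Lemma~\ref{lem:caps}\ref{it:upper} give
\[
ab\leq\|\theta_1\|_{2p}\,\P\{\theta_1\geq a\}^{1/(2p)}
\lesssim\sqrt{p/n}\;\e^{-n\alpha^2/p}\leq\alpha\cdot\frac{8b}{\e}.
\]
This proves~\eqref{eq:a}.

It remains to show that $\Ext{\sigma_{n-1}}\gtrsim a^{-(1-p/q)}$, which is
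trivial if $a>\frac12$. For $a\leq\frac12$, take the set $C$ of
Lemma~\ref{lem:example}. By~\eqref{eq:choice}, we have $\|f\|_p\leq3ab$. By
Lemma~\ref{lem:caps}\ref{it:shift} with $h=2b$, and by~\eqref{eq:a},
\[
\P\{f\geq b\}\geq\P\{\theta_1\geq a+2b\}\geq\e^{-(q\wedge n)/2}a^p.
\]
Hence $\|f\|_q\geq\e^{-1/2}\,b\,a^{p/q}$, including when $q=\infty$. Therefore
$\|f\|_q/\|f\|_p\geq\frac15\,a^{-(1-p/q)}$.
\end{proof}

\subsection{Lower bound in Gauss space}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} (lower bound)]
If $q\leq n$, then $R_p=R_q=\sqrt n$. Lemma~\ref{lem:transfer} and scaling give
$\Ext{\gamma_n}\simeq\Ext{\sigma_{n-1}}$, so Theorem~\ref{thm:sphere} applies.
If $q>n$, take the ray $C=\R_+e_1$, for which $f(G)=(G_1)_+$.
By~\eqref{eq:chi} and~\eqref{eq:alpha},
\[
\Ext{\gamma_n}\gtrsim\sqrt{\frac qp}
=\sqrt{\frac{q\vee n}{p\vee n}}\,\sqrt{\frac{n}{p\wedge n}}
\geq\sqrt{\frac{q\vee n}{p\vee n}}\;\alpha(p,q)^{-(1-p/q)}.\qedhere
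\]
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\begin{remark}[The bound in terms of the radius]
Proposition~\ref{prop:key} also recovers~\cite[Theorem~3.1]{Pat26}, the estimate
behind the original proof. Let $n\geq2$ and $1\leq p\leq n$, and suppose that a
longest vector $z$ of $C\in\cC_n$ has length $\rho\in(0,1]$. Taking
$s=p\vee n\rho^2$ in the proposition gives
\[
\|\Pi_C\|_{L^p(\sigma_{n-1})}\gtrsim
\rho\,\sqrt{\frac pn\,\min\Big\{\log\frac{\e n}{p},\,\log\frac{\e}{\rho}\Big\}}.
\]
\end{remark}

\end{document}
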